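\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\title{A short proof of the characterization of isotropic polyconvexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{49J10, 74B20, 15B51}
\keywords{Polyconvexity, isotropy, signed singular values, doubly stochastic matrices}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dg}{dg}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

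\begin{document}

\begin{abstract}
Wiedemann and Peter proved that an isotropic function on $\R^{d\times d}$,
$d\in\{2,3\}$, is lower semicontinuous polyconvex exactly when its restriction
to the diagonal matrices is. We give a short, self-contained proof. The convex
representative on the space of all minors is written down by one formula and
verified with Jensen's inequality. For $d=3$, the weights in this inequality
come from a doubly stochastic matrix indexed by the vertices of a tetrahedron.

No convex duality is involved, so the equivalence also holds for
extended-valued representatives that are not lower semicontinuous.
\end{abstract}

\maketitle

\section{Introduction}

Equilibria of a hyperelastic body $\Omega\subset\R^d$ are sought as minimizers of
\[
  I(u)=\int_\Omega W(Du(x))\,\mathrm{d}x ,\qquad
  W\colon\R^{d\times d}\to\R_\infty\coloneqq\R\cup\{\infty\}.
\]
Ball's existence theory \cite{Bal77} rests on the polyconvexity of $W$, a
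condition that is compatible with infinite energy for $\det F\le 0$.
Throughout, $d\in\{2,3\}$. We collect the minors of $F\in\R^{d\times d}$ in
\[
  \M(F)=(F,\,\det F)\quad\text{for } d=2,\qquad
  \M(F)=(F,\,\cof F,\,\det F)\quad\text{for } d=3,
\]
where $\cof F=\adj(F)^\top$. Thus $\M(F)\in\R^{K_d}$ with $K_2=5$ and $K_3=19$.

\begin{definition}[Polyconvex functions of matrices]
A function $W\colon\R^{d\times d}\to\R_\infty$ is polyconvex if $W=G\circ\M$
for some convex $G\colon\R^{K_d}\to\R_\infty$, called a convex representative.
It is lower semicontinuous polyconvex if it has a lower semicontinuous convex
representative.
\end{definition}

\begin{definition}[Isotropy]
A function $W\colon\R^{d\times d}\to\R_\infty$ is isotropic if
$W(RFQ^\top)=W(F)$ whenever $F\in\R^{d\times d}$ and $R,Q\in\SO(d)$.
\end{definition}

\subsection{Main result}
An isotropic $W$ can be recovered from the function
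\begin{equation}\label{eq:Phi}
  \Phi\colon\R^d\to\R_\infty,\qquad \Phi(\nu)\coloneqq W(\diag(\nu)).
\end{equation}
Put $\delta(\nu)\coloneqq\nu_1\cdots\nu_d$ and, for $d=3$,
$\tilde\nu\coloneqq(\nu_2\nu_3,\,\nu_1\nu_3,\,\nu_1\nu_2)$. The principal
minors of $\diag(\nu)$ form the vector
\[
  m(\nu)=(\nu,\,\delta(\nu))\quad\text{for } d=2,\qquad
  m(\nu)=(\nu,\,\tilde\nu,\,\delta(\nu))\quad\text{for } d=3,
\]
which lies in $\R^{k_d}$ with $k_2=3$ and $k_3=7$.

\begin{definition}[Polyconvex functions of vectors]
A function $\Phi\colon\R^d\to\R_\infty$ is polyconvex if $\Phi=g\circ m$ for
some convex $g\colon\R^{k_d}\to\R_\infty$. It is lower semicontinuous
polyconvex if there is such a $g$ that is lower semicontinuous.
\end{definition}

Apart from its last sentence, the following result is
\cite[Theorem~1.4]{WP26}.

\begin{theorem}[Reduction to diagonal matrices]\label{thm:main}
For $d\in\{2,3\}$, an isotropic function $W\colon\R^{d\times d}\to\R_\infty$
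and $\Phi$ as in \eqref{eq:Phi}, these statements are equivalent:
\begin{enumerate}
\item[(i)] $W$ is lower semicontinuous polyconvex;
\item[(ii)] some lower semicontinuous convex $g\colon\R^{k_d}\to\R_\infty$
satisfies $W(\diag(\nu))=g(m(\nu))$ for every $\nu\in\R^d$;
\item[(iii)] $\Phi$ is lower semicontinuous polyconvex.
\end{enumerate}
They remain equivalent if ``lower semicontinuous'' is deleted from all three.
\end{theorem}

Only the passage from $g$ to $G$ requires an argument. Let $\dg(X)\in\R^d$
denote the diagonal of a matrix $X$. We show that one can take
\begin{equation}\label{eq:G}
  G(X,Y,z)\coloneqq\sup_{R,Q\in\SO(d)}
  g\bigl(\dg(RXQ^\top),\,\dg(RYQ^\top),\,z\bigr).
\end{equation}
Here and below, \emph{triples are written for $d=3$, and their middle entry is
to be omitted for $d=2$}. The finite-valued version
\cite[Corollary~1.5]{WP26} follows as well.

\begin{corollary}[Finite-valued functions]\label{cor:finite}
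A real-valued isotropic $W$ is polyconvex if and only if $\Phi$ is polyconvex.
In that case both have real-valued convex representatives.
\end{corollary}

\subsection{Motivation and earlier work}
Ball gave a sufficient condition for polyconvexity in terms of singular values
\cite[Theorem~5.2]{Bal77}. Necessary and sufficient conditions were found for
$d=2$ by Rosakis \cite{Ros97} and \v{S}ilhav\'y \cite{Sil99}, and for
$d\in\{2,3\}$ on $\{\det F\ge0\}$ by Mielke \cite{Mie05}. The planar case of
the characterization above is due to Dacorogna and Mar\'echal \cite{DM06}, and
the spatial case to Wiedemann and Peter \cite{WP26}. It is now used to compute
polyconvex envelopes \cite{NPPW24} and to verify the polyconvexity of
particular energies \cite{GWN26}.

The only earlier proof for $d=3$ that we know is the one in \cite{WP26}. It
develops a polyconvex conjugation on $\R^d$, identifies $\Phi$ with its
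biconjugate, and uses the symmetry of the conjugate to write $\Phi$ as a
supremum of elementary functions. These are shown to be polyconvex on matrices
by an inequality of von Neumann type. That inequality in turn relies on
Mielke's computation of the extreme points of the convex hull of the Schur
products of two rotations \cite[Proposition~3.4]{Mie05}, which is quoted
without proof.

The present proof is simpler in two respects. First, the supremum over
rotations is applied to $g$ itself. This removes the conjugation, the
elementary functions and the von Neumann type inequality. Second, the
necessary fact about Schur products is proved here in a few lines, by
recognizing it as Birkhoff's theorem for $4\times4$ matrices. Beyond the
definitions, the proof of Theorem~\ref{thm:main} uses only basic linear
algebra and Birkhoff's theorem, whose proof we recall.

\smallskip

Several ingredients come from earlier work. For linear $g$, formula
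\eqref{eq:G} appears in the proof of \cite[Proposition~4.2]{WP26}, and an
isotropic function is produced by a supremum over rotations in \cite{NPPW24}.
The use of Schur products and the statement of Lemma~\ref{lem:schur} are
Mielke's. We rely on the account of his paper in \cite{WP26} and have not
compared our proof of the lemma with the original one. In particular, we claim
no novelty for the inequalities \eqref{eq:trace}, which also follow from Horn's
description of the diagonals of rotations \cite{Hor54}. That Birkhoff's theorem
describes the convex hull of the symmetry group of a regular simplex is known,
see \cite{MOSZ02}. Finally, combining Birkhoff's theorem with Jensen's
inequality is a familiar route to Davis's theorem on convex functions of
eigenvalues \cite{Dav57}, and it is used for Ball's sufficient condition in
\cite{WKBHN26}.

\smallskip

\textbf{Organization of the paper.}
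Section~\ref{sec:prelim} contains the standard facts that we need. In
Section~\ref{sec:proof}, we verify formula \eqref{eq:G} and deduce
Theorem~\ref{thm:main} and Corollary~\ref{cor:finite}.

\section{Rotations and permutations}\label{sec:prelim}

\subsection{Signed singular values}
Each $F\in\R^{d\times d}$ has the form $F=R\diag(\nu)Q^\top$ with
$R,Q\in\SO(d)$ and $\nu\in\R^d$. To see this, start from a singular value
decomposition and, for each of $R$ and $Q$ that has determinant $-1$, reverse
the sign of its first column and of $\nu_1$.

The map $\cof$ is multiplicative and fixes rotations, and for $d=3$ it sends
$\diag(\nu)$ to $\diag(\tilde\nu)$. Hence, for $R,Q\in\SO(d)$,
\begin{equation}\label{eq:minors}
  \M\bigl(R\diag(\nu)Q^\top\bigr)
  =\bigl(R\diag(\nu)Q^\top,\,R\diag(\tilde\nu)Q^\top,\,\delta(\nu)\bigr).
\end{equation}
In terms of the Schur product $R\odot Q\coloneqq(R_{ij}Q_{ij})_{i,j}$, we also
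have
\begin{equation}\label{eq:dg}
  \dg\bigl(R\diag(x)Q^\top\bigr)=(R\odot Q)\,x\qquad\text{for all }x\in\R^d.
\end{equation}

\subsection{Signed permutations}
Let $\Pi(d)$ be the group of all matrices $\diag(\epsilon)P$, where $P$ is a
permutation matrix and $\epsilon\in\{-1,1\}^d$ satisfies
$\epsilon_1\cdots\epsilon_d=1$.

\begin{lemma}[Action of $\Pi(d)$]\label{lem:action}
Let $W$ be isotropic, $S\in\Pi(d)$ and $\nu\in\R^d$. Then
$\Phi(S\nu)=\Phi(\nu)$ and $m(S\nu)=(S\nu,\,S\tilde\nu,\,\delta(\nu))$.
\end{lemma}

\begin{proof}
Write $S=\diag(\epsilon)P$ and put $C=\diag(\det P,1,\dots,1)$. Then $R=SC$
and $Q=PC$ are rotations, and $R\diag(x)Q^\top=S\diag(x)P^\top=\diag(Sx)$ for
all $x\in\R^d$. The two claims now follow from isotropy and from
\eqref{eq:minors}, respectively.
\end{proof}

\subsection{Doubly stochastic matrices}
A square matrix is doubly stochastic if its entries are non-negative and all
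its row and column sums equal $1$. We include the textbook proof of the next
result for completeness.

\begin{lemma}[Birkhoff's theorem \cite{Bir46}]\label{lem:birkhoff}
Every doubly stochastic matrix $D$ is a convex combination of permutation
matrices.
\end{lemma}

\begin{proof}
If $D$ is not a permutation matrix, it has an entry in $(0,1)$, and every row
or column containing one such entry contains a second. These entries therefore
include a cycle whose steps run alternately along rows and columns. Adding $t$
and $-t$ alternately along the cycle preserves all row and column sums. The
largest and the smallest $t$ that keep the entries non-negative exhibit $D$ as
a convex combination of two doubly stochastic matrices with fewer non-zero
entries. The claim follows by induction on the number of non-zero entries.
\end{proof}

\section{Construction of the convex representative}\label{sec:proof}

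\begin{proposition}[Explicit representative]\label{prop:G}
Let $W$ be isotropic, and let $g\colon\R^{k_d}\to\R_\infty$ be convex with
$\Phi=g\circ m$. Then the function $G$ in \eqref{eq:G} is convex and
$W=G\circ\M$. If $g$ is lower semicontinuous, so is $G$.
\end{proposition}

The weights for Jensen's inequality are supplied by the following lemma, whose
statement is contained in \cite[Proposition~3.4]{Mie05}.

\begin{lemma}[Schur products of rotations]\label{lem:schur}
If $R,Q\in\SO(d)$, then $A\coloneqq R\odot Q$ lies in $\conv\Pi(d)$.
\end{lemma}

\begin{proof}
For $d=2$, we have $\Pi(2)=\{\pm\Id,\pm J\}$ with
$J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. If $R$ and $Q$
rotate by $\alpha$ and $\beta$, then $A=a\,\Id+bJ$ with $a=\cos\alpha\cos\beta$
and $b=\sin\alpha\sin\beta$. The Cauchy--Schwarz inequality gives
$|a|+|b|\le1$, which proves the claim.

For $d=3$, consider the four vertices of a regular tetrahedron,
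\[
  V\coloneqq\{v\in\{-1,1\}^3\mid v_1v_2v_3=1\},\qquad
  \sum_{v\in V}v=0,\qquad \sum_{v\in V}vv^\top=4\,\Id .
\]
Each $S\in\Pi(3)$ permutes $V$ and is determined by this permutation, because
$V$ spans $\R^3$. Since $|\Pi(3)|=24=4!$, every permutation of $V$ arises in
this way.

For $v,w\in V$, the matrix $\diag(v)R\diag(w)Q^\top$ is a product of four
rotations. It is thus a rotation by some angle $\theta$, and \eqref{eq:dg}
gives
\begin{equation}\label{eq:trace}
  \langle v,Aw\rangle=\tr\bigl(\diag(v)R\diag(w)Q^\top\bigr)
  =1+2\cos\theta\ge-1 .
\end{equation}
Together with $\sum_{v\in V} v=0$, this shows that the $4\times4$ matrix
\[
  D_{vw}\coloneqq\tfrac14\bigl(1+\langle v,Aw\rangle\bigr),\qquad v,w\in V,
\]
is doubly stochastic. By Lemma~\ref{lem:birkhoff}, there are weights
$\lambda_S\ge0$, $S\in\Pi(3)$, with sum $1$ such that
$D_{vw}=\sum_{S\colon Sw=v}\lambda_S$. Consequently, for every $w\in V$,
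\[
  Aw=\frac14\sum_{v\in V}\langle v,Aw\rangle\,v
    =\sum_{v\in V}D_{vw}\,v
    =\sum_{S\in\Pi(3)}\lambda_S\,Sw .
\]
As $V$ spans $\R^3$, we conclude that $A=\sum_S\lambda_SS$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:G}]
The function $G$ is a supremum of compositions of $g$ with linear maps. It
therefore takes values in $\R_\infty$, is convex, and is lower semicontinuous
if $g$ is.

Fix $F=R_0\diag(\nu)Q_0^\top$ with $R_0,Q_0\in\SO(d)$, and define a convex
function on $\R^{d\times d}$ by
\[
  f(A)\coloneqq g\bigl(A\nu,\,A\tilde\nu,\,\delta(\nu)\bigr).
\]
Insert \eqref{eq:minors} into \eqref{eq:G}, absorb $R_0$ and $Q_0$ into $R$
and $Q$, and apply \eqref{eq:dg}. This gives
\[
  G(\M(F))=\sup_{R,Q\in\SO(d)}f(R\odot Q).
\]
By Lemma~\ref{lem:action}, every $S\in\Pi(d)$ satisfies
\[
  f(S)=g(m(S\nu))=\Phi(S\nu)=\Phi(\nu)=W(F).
\]
Jensen's inequality yields $f\le W(F)$ on $\conv\Pi(d)$, so
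$f(R\odot Q)\le W(F)$ by Lemma~\ref{lem:schur}. Equality holds for $R=Q=\Id$,
since $\Id\odot\Id=\Id\in\Pi(d)$. Hence $G(\M(F))=W(F)$, whether or not this
value is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Statements (ii) and (iii) agree by definition, and Proposition~\ref{prop:G}
shows that (ii) implies (i). Conversely, if $G$ is any convex representative
of $W$, then $g(x,y,z)\coloneqq G(\diag(x),\diag(y),z)$ is convex, is lower
semicontinuous if $G$ is, and satisfies
$g(m(\nu))=G(\M(\diag(\nu)))=W(\diag(\nu))$. Both directions are valid with
and without lower semicontinuity.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
The equivalence is the last assertion of Theorem~\ref{thm:main}. Let $g$ be a
convex representative of $\Phi$. The convex set $\{g<\infty\}$ contains
$m(\R^d)$. If it were not all of $\R^{k_d}$, it would lie in a half-space, and
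$\nu\mapsto\langle\beta,m(\nu)\rangle$ would be bounded above for some
$\beta\neq0$. This polynomial is affine in each $\nu_i$, so it would be
constant, which forces $\beta=0$. Thus $g$ is real-valued and hence
continuous. The supremum in \eqref{eq:G} is then finite because $\SO(d)$ is
compact.
\end{proof}

\section{Conclusion}

Any convex representative $g$ on diagonal matrices yields a convex
representative $G$ on all matrices through \eqref{eq:G}. No symmetry of $g$ is
required, and $G$ inherits lower semicontinuity and finiteness. For $d=3$, the
reason is that the same matrix $R\odot Q$ acts on $\nu$ and on $\tilde\nu$, and
this matrix is an average of symmetries of a tetrahedron because the trace of
a rotation is at least $-1$. The argument uses the coincidence $|\Pi(3)|=4!$,
and we make no claim for $d\ge4$.

\end{document}
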